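\documentclass[reqno,a4paper]{amsart}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{notation}[subsection]{Notation}
\newtheorem{example}[subsection]{Example}

\newcommand{\defn}{\textbf}
\newcommand{\del}{\partial}
\newcommand{\op}{\mathrm{op}}
\newcommand{\arr}{\mathsf{arr}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bM}{\mathbb{M}}

\begin{document}

\title{Horns, matrices and the relative Mal'tsev axiom}
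\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Everaert, Goedecke and Van~der Linden proved that a class of extensions satisfies the relative Mal'tsev axiom precisely when all simplicial objects are Kan relative to it. We give a short proof which uses no extensions of dimension greater than two. One implication is an induction on the number of faces of a horn. For the other it suffices to fill one two-dimensional horn in a simplicial object of matrices. The existence of simplicial kernels, a hypothesis of the original theorem, turns out to be superfluous. We also derive their description of resolutions as higher extensions directly from the definitions.
\end{abstract}

\maketitle

\section*{Introduction}
The \emph{relative Mal'tsev axiom} is a condition on split squares, whereas the \emph{Kan property} concerns simplices of all dimensions. T.~Everaert, J.~Goedecke and T.~Van~der Linden showed in~\cite[Theorem~3.13]{EGV} that the axiom holds exactly when every simplicial object has the property. Their proof passes through the theory of higher-dimensional extensions.

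The main point of this article is that both implications can be proved inside the given category, by looking at one suitable square or one suitable horn. The resulting Theorem~\ref{Theorem-Kan} has fewer hypotheses than the original. We also give a direct proof of the other principal result of~\cite{EGV}, on resolutions. Neither proof relies on a result from the literature.

\subsection*{Background on the Kan property}
J.~C.~Moore showed that simplicial groups are Kan~\cite{Moore}. The usual proof corrects a simplex one face at a time by means of degeneracies, and M.~Jibladze and T.~Pirashvili carried it out for algebras with a Mal'tsev operation~\cite{JP}. By a theorem of A.~Carboni, G.~M.~Kelly and M.~C.~Pedicchio~\cite[Theorem~4.2]{CKP}, the Kan property of all simplicial objects characterises the Mal'tsev categories among the regular ones. D.~Bourn characterised the same categories through split squares of regular epimorphisms~\cite{Bourn}. In~\cite{EGV} his condition becomes an axiom, called~(E5), on an abstract class $\E$ of extensions; it is studied further in~\cite{EGJV}. In this generality there need be no Mal'tsev operation and no image factorisations, and extensions need not be epimorphisms.

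\subsection*{Resolutions and cubes}
Section~\ref{Section-Resolutions} reproves \cite[Theorem~2.17]{EGV}: an augmented semi-simplicial object is a resolution exactly when all its induced cubes are higher extensions. The original proof first characterises higher extensions by a symmetric condition on limits \cite[Proposition~1.16]{EGV}. We observe instead that every arrow which appears when the recursive definition is unfolded is a restriction from a simplicial complex to a subcomplex. Such restrictions are handled by attaching one simplex at a time, a standard device in the theory of hypercovers; see for instance~\cite[Section~2]{Wolfson}.

\subsection*{From split squares to horns}
In Section~\ref{Section-Maltsev}, which is independent of Section~\ref{Section-Resolutions}, we prove under the axioms (E1)--(E4) recalled below that
\begin{center}
\textit{(E5) is equivalent to the $\E$-Kan property of all (quasi-)simplicial objects.}
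\end{center}
To deduce the Kan property, the article~\cite{EGV} lifts all the axioms to the categories of higher extensions, translates horns into cubes, and argues by induction over all categories with extensions at once. We replace this with the remark that
\begin{center}
\textit{adding to a partial horn a face next to a missing one is an instance of (E5).}
\end{center}
Induction on the number of faces is not new: it underlies Moore's argument, and W.~Balderrama and P.~Pstr\k{a}gowski use it, with generalised horns indexed by finite ordered sets, in the presence of a Mal'tsev operation~\cite[Section~2.3]{BP}. Closest to our inductive step is A.~Duvieusart's~\cite[Lemma~2]{Duvieusart}, which treats two faces in a regular Mal'tsev category by means of a split square; for higher horns he refers to higher extensions. We show that a split square suffices for any number of faces.

\subsection*{From horns to split squares}
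The converse in~\cite{EGV} reduces (E5) to squares split in both directions, builds a truncated contractible simplicial object, extends it by simplicial kernels, and then applies a theorem saying that contractible Kan objects are resolutions. None of these steps is needed here. We take the diagonal of the double \v Cech nerve of the given square, whose simplices are matrices, and fill in one corner of a $3\times 3$ matrix.

Such diagonals occur in~\cite{DIP}. For double groupoids in sets, the link between the Kan property of the diagonal and the filling of corners is due to A.~M.~Cegarra, B.~A.~Heredia and J.~Remedios~\cite{CHR}, and a horn made of two identity squares, as ours is, appears in~\cite{CR}. What makes this idea work in the relative setting is that the splitting both provides the horn and guarantees that the nerve exists. This is why no assumption on simplicial kernels remains.

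\section{Extensions and partial boundaries}\label{Section-Axioms}
We recall the setting of~\cite{EGV} and fix a notation which covers both horns and simplicial kernels.

\subsection*{The axioms}
Let $\E$ be a class of morphisms in a category $\A$, whose elements we call \defn{extensions}. We always assume that
\begin{enumerate}
\item[(E1)] every isomorphism is an extension;
\item[(E2)] the pullback of an extension along any morphism exists and is an extension;
\item[(E3)] a composite of extensions is an extension.
\end{enumerate}
A commutative square $bf=f'a$ is a \defn{double extension} when the pullback $P$ below exists and all seven arrows of the diagram are extensions.
\begin{equation}\label{Double}
\vcenter{\xymatrix{X \ar@/^/[rrd]^-{f} \ar@/_/[ddr]_-{a} \ar[rd]|-{\langle a,f\rangle} \\
& P \ar[r] \ar[d] & Y \ar[d]^-{b}\\
& X' \ar[r]_-{f'} & Y'}}
\end{equation}
A \defn{split epimorphism of extensions} is a diagram
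\begin{equation}\label{Split}
\vcenter{\xymatrix{X \ar@<.5ex>[r]^-{f} \ar[d]_-{a} & Y \ar[d]^-{b} \ar@<.5ex>[l]^-{s}\\
X' \ar@<.5ex>[r]^-{f'} & Y' \ar@<.5ex>[l]^-{s'}}}
\end{equation}
with $a$, $b\in\E$ such that $bf=f'a$, $as=s'b$, $fs=1$ and $f's'=1$. Two further axioms play a role in Section~\ref{Section-Maltsev}:
\begin{enumerate}
\item[(E4)] whenever a composite $gh$ is an extension, so is $g$;
\item[(E5)] the \defn{$\E$-Mal'tsev axiom}: in every diagram~\eqref{Split}, the square $bf=f'a$ is a double extension.
\end{enumerate}

\subsection*{Simplicial objects}
A \defn{semi-simplicial object} $\bA$ consists of objects $(A_n)_{n\geq 0}$ and faces $\del_i\colon A_n\to A_{n-1}$, for $n\geq1$ and $0\leq i\leq n$, with $\del_i\del_j=\del_{j-1}\del_i$ when $i<j$. An \defn{augmented} one also has $\del_0\colon A_0\to A_{-1}$, subject to the same identities. A \defn{quasi-simplicial object} is a semi-simplicial object with degeneracies $\sigma_m\colon A_n\to A_{n+1}$, for $0\leq m\leq n$, such that
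\begin{equation}\label{Identities}
\del_p\sigma_m=\begin{cases}\sigma_{m-1}\del_p & \text{for $p<m$,}\\
1 & \text{for $p\in\{m,m+1\}$,}\\
\sigma_m\del_{p-1} & \text{for $p>m+1$.}\end{cases}
\end{equation}
It is \defn{simplicial} when moreover $\sigma_i\sigma_j=\sigma_{j+1}\sigma_i$ for $i\leq j$.

\begin{notation}
To avoid renumbering faces, we give names to the vertices. For a finite set $I$ of natural numbers put $\bA(I)=A_{|I|-1}$, where $I=\emptyset$ is allowed only in the augmented case. We abbreviate $I\setminus\{i\}$ to $I-i$. If $i$ has position $p$ in~$I$, counting from zero, then \defn{deletion of $i$} is the morphism
\[
d_i=\del_p\colon \bA(I)\to\bA(I-i).
\]
The identities between faces say that $d_id_j=d_jd_i$. Thus $I\mapsto\bA(I)$ is a contravariant functor with respect to inclusions.
\end{notation}

\begin{definition}
Let $\emptyset\neq S\subseteq I$, with $S\neq I$ unless $\bA$ is augmented. A family $(x_i\colon Z\to\bA(I-i))_{i\in S}$ is \defn{compatible} when $d_jx_i=d_ix_j$ for all $i\neq j$ in $S$. The domain of the universal compatible family, if it exists, is the \defn{object of partial boundaries} $\Lambda(I,S)$. The family $(d_i)_{i\in S}$ induces a comparison morphism
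\[
\lambda\colon\bA(I)\to\Lambda(I,S).
\]
\end{definition}

For instance, $\Lambda(I,\{i\})=\bA(I-i)$, with $\lambda=d_i$. When $I=\{0,\dots,n\}$, the object $\Lambda(I,I)$ is the \defn{simplicial kernel} $K_n\bA$ and $\Lambda(I,I-k)$ is the \defn{object of $(n,k)$-horns} $A(n,k)$.

\begin{definition}
An augmented semi-simplicial object $\bA$ is an \defn{$\E$-resolution} if, for each $n\geq 0$, the object $K_n\bA$ exists and $\lambda\colon A_n\to K_n\bA$ is an extension. A semi-simplicial object $\bA$ is \defn{$\E$-Kan} if, for each $n\geq1$ and $0\leq k\leq n$, the object $A(n,k)$ exists and $\lambda\colon A_n\to A(n,k)$ is an extension.
\end{definition}

\begin{lemma}\label{Lemma-Add-Face}
Let $j\in S$ with $T=S-j$ non-empty, and suppose that $\Lambda(I,T)$ and $\Lambda(I-j,T)$ exist. Consider the commutative square
\begin{equation}\label{Face-Square}
\vcenter{\xymatrix{\bA(I) \ar[r]^-{d_j} \ar[d]_-{\lambda} & \bA(I-j) \ar[d]^-{\lambda}\\
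\Lambda(I,T) \ar[r] & \Lambda(I-j,T)}}
\end{equation}
whose bottom arrow sends $(x_i)_{i\in T}$ to $(d_jx_i)_{i\in T}$. If the bottom and right arrows have a pullback, then it is $\Lambda(I,S)$, and the induced morphism from $\bA(I)$ is $\lambda$.
\end{lemma}
\begin{proof}
A morphism into the pullback is a compatible family $(x_i)_{i\in T}$ together with an $x_j$ such that $d_jx_i=d_ix_j$ for all $i\in T$. This is a compatible family indexed by~$S$.
\end{proof}

\section{Resolutions and cubes}\label{Section-Resolutions}
In this section only (E1)--(E3) are assumed, and $\bA$ is an augmented semi-simplicial object. We identify $n$ with $\{0,\dots,n-1\}$ and write $2^I$ for the power-set of $I$.

\subsection*{Higher extensions}
An \defn{$n$-cube} is a functor $(2^n)^{\op}\to\A$. We identify a morphism $X\to Y$ of $(n-1)$-cubes with the $n$-cube whose values at $J$ and at $J\cup\{n-1\}$, for $J\subseteq n-1$, are $Y_J$ and $X_J$ respectively. Doing this twice presents an $n$-cube as a commutative square of $(n-2)$-cubes.

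\begin{definition}
A \defn{one-fold extension} is an element of $\E$. For $n\geq2$, an $n$-cube is an \defn{$n$-fold extension} if, when it is seen as a square of $(n-2)$-cubes, the degree-wise pullback $P$ in~\eqref{Double} exists and all seven arrows are $(n-1)$-fold extensions.

We write $\arr_n\bA$ for the $n$-cube $J\mapsto\bA(J)$.
\end{definition}

\begin{remark}
These are the notions of~\cite{EGV}, although two points are phrased differently there.

First, $\arr_{n+1}\bA$ is introduced recursively, as $\arr_n$ of the semi-simplicial object formed by the arrows $\del_0$. Our cubes satisfy this recursion, since deletion of the vertex $0$ is always $\del_0$ and its presence raises the other positions by one.

Second, $P$ is taken in the full subcategory of $(n-2)$-fold extensions. This gives the same pullback. Indeed, pull back a double extension $a\to b$ degree-wise along a morphism $c\to b$ with $c\in\E$, obtaining $p\to c$. Its comparison morphism is a pullback of that of $a\to b$, and $p$ is this comparison followed by a pullback of $c$. Hence $p\in\E$ and $p\to c$ is a double extension. The comparison of a composite of double extensions $a\to b\to c$ is that of $a\to b$ followed by a pullback of that of $b\to c$, and the comparison of an isomorphism is invertible. So double extensions satisfy (E1)--(E3) in the category of extensions, with degree-wise pullbacks, and the argument may be iterated.
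\end{remark}

\subsection*{Limits over complexes}
By a \defn{complex} we mean a finite set $\cK$ of finite sets of natural numbers which contains $\emptyset$ and is closed under taking subsets. We put $\bA[\cK]=\lim_{J\in\cK}\bA(J)$ when this limit exists. Then
\[
\bA[2^I]=\bA(I)\qquad\text{and, for $I\neq\emptyset$,}\qquad \bA[2^I\setminus\{I\}]=\Lambda(I,I)=K_{|I|-1}\bA.
\]
For the latter, note that a compatible family $(x_i)_{i\in I}$ extends uniquely to a cone: its component at $J\subsetneq I$ is the restriction of $x_i$ for any $i\in I\setminus J$, and compatibility makes the choice of $i$ irrelevant. Furthermore, a cone over $\cK\cup\cL$ is a pair of cones over $\cK$ and $\cL$ which agree on $\cK\cap\cL$. Hence
\begin{equation}\label{Gluing}
\bA[\cK\cup\cL]=\bA[\cK]\times_{\bA[\cK\cap\cL]}\bA[\cL]
\end{equation}
whenever the right hand side exists.

\begin{lemma}\label{Lemma-Restriction}
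If $\bA$ is an $\E$-resolution, then for all complexes $\cK\subseteq\cL$ both limits exist and the restriction $\bA[\cL]\to\bA[\cK]$ is an extension.
\end{lemma}
\begin{proof}
We use induction on the size of $\cL$, the case $\cL=\{\emptyset\}$ being clear. It is enough to treat $\cK\neq\cL$. Choose a maximal element $I$ of $\cL\setminus\cK$. Then $\cL'=\cL\setminus\{I\}$ is a complex containing $\cK$, with $\cL'\cup 2^I=\cL$ and $\cL'\cap2^I=2^I\setminus\{I\}$. By~\eqref{Gluing} and (E2), the morphism $\bA[\cL]\to\bA[\cL']$ exists and lies in $\E$, as a pullback of the extension $\bA(I)\to\Lambda(I,I)$. Now compose with the extension $\bA[\cL']\to\bA[\cK]$.
\end{proof}

\begin{proposition}\label{Proposition-Cubes}
Let $\bA$ be an $\E$-resolution, let $n\geq1$ and let $(\cK_J)_{J\subseteq n}$ be complexes such that $\cK_J\cap\cK_{J'}=\cK_{J\cap J'}$ for all $J$ and $J'$. Then the cube $J\mapsto\bA[\cK_J]$ is an $n$-fold extension.
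\end{proposition}
\begin{proof}
For $n=1$ this is Lemma~\ref{Lemma-Restriction}. Let $n\geq 2$. For $J\subseteq n-2$ and a complex $\D\subseteq 2^{\{n-2,n-1\}}$, put $\cK_J^{\D}=\bigcup_{U\in\D}\cK_{J\cup U}$. Distributivity gives
\begin{equation}\label{Meets}
\cK_J^{\D}\cap\cK_{J'}^{\D'}=\cK_{J\cap J'}^{\D\cap\D'}.
\end{equation}
There are five such complexes $\D$, and the cubes $J\mapsto\bA[\cK_J^{\D}]$ are the five objects of~\eqref{Double}: the four power-sets give the corners, while $\{\emptyset,\{n-2\},\{n-1\}\}$ gives $P$ by~\eqref{Gluing}. Each arrow of~\eqref{Double} comes from an inclusion $\D\subseteq\D'$, so it is the $(n-1)$-cube associated with the family
\[
\cL_J=\cK_J^{\D},\qquad \cL_{J\cup\{n-2\}}=\cK_J^{\D'}\qquad(J\subseteq n-2).
\]
By~\eqref{Meets} this family preserves intersections, so the induction hypothesis applies to it.
\end{proof}

\begin{theorem}\label{Theorem-Resolution}
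Under (E1)--(E3), an augmented semi-simplicial object $\bA$ is an $\E$-resolution precisely when, for every $n\geq1$, the cube $\arr_n\bA$ is an $n$-fold extension.
\end{theorem}
\begin{proof}
If $\bA$ is an $\E$-resolution, apply Proposition~\ref{Proposition-Cubes} to $\cK_J=2^J$.

Conversely, let $\arr_n\bA$ be an $n$-fold extension and put $S_r=\{r,\dots,n-1\}$. We show by descending induction on $r\in n$ that the morphism of $r$-cubes
\[
\lambda_r=\bigl(\lambda\colon\bA(J\cup S_r)\to\Lambda(J\cup S_r,S_r)\bigr)_{J\subseteq r}
\]
exists and is an $(r+1)$-fold extension; here deletion of a vertex of $J$ acts on compatible families componentwise. The first of these, $\lambda_{n-1}$, is $\arr_n\bA$. For $r\geq1$, view $\lambda_r$ as a square of $(r-1)$-cubes. Its component at $J\subseteq r-1$ is, up to transposition, the square~\eqref{Face-Square} with $I=J\cup S_{r-1}$, $T=S_r$ and $j=r-1$. By Lemma~\ref{Lemma-Add-Face} its comparison morphism to the pullback is $\lambda_{r-1}$, which is therefore an $r$-fold extension. At the end we find that $\lambda_0\colon A_{n-1}\to K_{n-1}\bA$ exists and is in $\E$.
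\end{proof}

\section{The Mal'tsev axiom and the Kan property}\label{Section-Maltsev}
From now on $(\A,\E)$ satisfies (E1)--(E4). Every split epimorphism is then an extension, by (E1) and (E4). No limits are assumed beyond those provided by~(E2).

\subsection*{Adding a face}
We prove the Kan property for all partial boundaries with at least one face missing. The missing face supplies a splitting of the square~\eqref{Face-Square}.

\begin{proposition}\label{Proposition-Kan}
Assume (E5) and let $\bA$ be a quasi-simplicial object. Whenever $\emptyset\neq S\subsetneq I$, the object $\Lambda(I,S)$ exists and $\lambda\colon\bA(I)\to\Lambda(I,S)$ is an extension. In particular, $\bA$ is $\E$-Kan.
\end{proposition}
\begin{proof}
We use induction on $|S|$, for all $I$ at once. If $|S|=1$ then $\lambda$ is a face, hence a split epimorphism.

Let $|S|\geq2$. As $S$ is a non-empty proper subset of $I$, there are $j\in S$ and $k\in I\setminus S$ which are neighbours in $I$. Put $T=S-j$. Since $k\notin T$, the induction hypothesis shows that the square~\eqref{Face-Square} exists and that its vertical arrows are extensions.

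In any $J\subseteq I$ containing $j$ and $k$, these two vertices occupy consecutive positions $m$ and $m+1$, in one order or the other. Put $s_J=\sigma_m\colon\bA(J-j)\to\bA(J)$. The identities~\eqref{Identities} read
\[
d_js_J=1\qquad\text{and}\qquad d_is_J=s_{J-i}d_i\quad\text{for $i\in J\setminus\{j,k\}$.}
\]
As $T$ contains neither $j$ nor $k$, the second equation applies to all $i\in T$. Hence $(y_i)_{i\in T}\mapsto(s_{I-i}y_i)_{i\in T}$ preserves compatibility, and defines a morphism
\[
s'\colon\Lambda(I-j,T)\to\Lambda(I,T)\qquad\text{with}\qquad \lambda s_I=s'\lambda.
\]
By the first equation, $s_I$ and $s'$ are sections of the horizontal arrows of~\eqref{Face-Square}. So this square is a split epimorphism of extensions, and by~(E5) it is a double extension. By Lemma~\ref{Lemma-Add-Face}, its comparison morphism to the pullback is $\lambda\colon\bA(I)\to\Lambda(I,S)$.
\end{proof}

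\subsection*{Filling a corner}
For the converse, fix a split epimorphism of extensions~\eqref{Split}. Call a matrix $(w_{ij})$ of morphisms $Z\to X$ \defn{admissible} when $a$ is constant on its rows and $f$ is constant on its columns: $aw_{ij}$ depends only on $i$, and $fw_{ij}$ only on~$j$.

\begin{lemma}\label{Lemma-Matrices}
There is a simplicial object $\bM$ in $\A$ such that the morphisms $Z\to M_n$ correspond, naturally in $Z$, to the admissible matrices $(w_{ij})_{0\leq i,j\leq n}$, and $\del_i$ removes row $i$ and column $i$.
\end{lemma}
\begin{proof}
For any extension $e\colon U\to V$, the fibre power $C_n(e)=U\times_V\dots\times_VU$ with $n+1$ factors exists by (E2). The morphism $f_n\colon C_n(a)\to C_n(b)$ induced by $f$ has a section induced by $s$, so it is itself an extension. We may thus put $M_n=C_n(f_n)$. A morphism into $M_n$ consists of $n+1$ rows, on each of which $a$ is constant, all having the same image under $f$. This is an admissible matrix. An order-preserving map $\theta\colon\{0,\dots,m\}\to\{0,\dots,n\}$ acts by $(w_{ij})\mapsto(w_{\theta(i)\theta(j)})$, naturally in $Z$ and functorially in $\theta$, which makes $\bM$ a simplicial object.
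\end{proof}

The object $M(2,1)$ exists, as a pullback of split epimorphisms. A morphism into it is a pair of admissible $2\times2$ matrices overlapping in one entry, as on the left below.
\begin{equation}\label{Horn}
\begin{pmatrix}
w_{00}&w_{01}&\cdot\\
w_{10}&w_{11}&w_{12}\\
\cdot&w_{21}&w_{22}
\end{pmatrix}
\qquad\qquad
\begin{pmatrix}
x&x&\cdot\\
sfx&sfx&sy\\
\cdot&sfx&sy
\end{pmatrix}
\end{equation}
The comparison $\lambda\colon M_2\to M(2,1)$ forgets the corners $w_{02}$ and $w_{20}$.

\begin{proposition}\label{Proposition-Corner}
If $\lambda\colon M_2\to M(2,1)$ is an extension, then~\eqref{Split} is a double extension.
\end{proposition}
\begin{proof}
The four sides of the square are extensions, and by (E2) so are the projections of $P=X'\times_{Y'}Y$. It remains to treat $\langle a,f\rangle\colon X\to P$.

The morphism $f'a=bf$ is constant on both rows and columns, so it takes the same value on all entries of a horn. Hence we have a morphism
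\[
q=\langle aw_{01},fw_{12}\rangle\colon M(2,1)\to P.
\]
In a full admissible matrix $aw_{01}=aw_{02}$ and $fw_{12}=fw_{02}$, which means that
\begin{equation}\label{Corner}
q\lambda=\langle a,f\rangle w_{02}\colon M_2\to P.
\end{equation}

Let $e\colon Q\to P$ be the pullback of $a$ along $P\to X'$. It is an extension of the form $e=\langle ax,y\rangle$, where $x\colon Q\to X$ and $y\colon Q\to Y$ satisfy $f'ax=by$. Since
\[
asfx=s'bfx=s'f'ax=s'by=asy\qquad\text{and}\qquad fsfx=fx,
\]
the array on the right in~\eqref{Horn} is a horn $h\colon Q\to M(2,1)$. We have $qh=\langle ax,fsy\rangle=e$, so $q$ is an extension by~(E4). Then $q\lambda$ is an extension by~(E3), and (E4) applied to~\eqref{Corner} shows that $\langle a,f\rangle$ is one as well.
\end{proof}

We arrive at \cite[Theorem~3.13]{EGV}, without the hypothesis that $\A$ has simplicial kernels and with one more equivalent condition.

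\begin{theorem}\label{Theorem-Kan}
For any category $\A$ with a class $\E$ satisfying (E1)--(E4), these conditions are equivalent:
\begin{enumerate}
\item[(i)] the $\E$-Mal'tsev axiom (E5) holds;
\item[(ii)] all quasi-simplicial objects in $\A$ are $\E$-Kan;
\item[(iii)] all simplicial objects in $\A$ are $\E$-Kan;
\item[(iv)] for every simplicial object $\bA$ in $\A$, the comparison $A_2\to A(2,1)$ is an extension.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition~\ref{Proposition-Kan} shows that (i) implies (ii). Condition (iii) is a special case of~(ii), and (iv) of (iii). Finally, (iv) implies (i) by Lemma~\ref{Lemma-Matrices} and Proposition~\ref{Proposition-Corner}.
\end{proof}

\subsection*{Two examples}
The first example is the classical case. The second shows that the hypothesis we dropped does not follow from the others.

\begin{example}[Regular categories]
The regular epimorphisms of a regular category satisfy (E1)--(E4), and by~\cite{Bourn} they satisfy (E5) exactly when the category is Mal'tsev. As in~\cite{EGV}, the equivalence of (i) and (iii) thus gives back~\cite[Theorem~4.2]{CKP}.
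\end{example}

\begin{example}[Non-empty algebras]
The category of non-empty algebras of any variety, with the surjective homomorphisms as extensions, satisfies (E1)--(E4), so Theorem~\ref{Theorem-Kan} applies to it. It need not have simplicial kernels. A simplicial kernel $(k_0,k_1,k_2)$ of a parallel pair $(f_0,f_1)$ has to satisfy $f_0k_2=f_1k_0$, which is impossible on a non-empty domain when $f_0$ and $f_1$ have disjoint images. Such pairs exist, for instance, among non-empty sets and among non-empty affine spaces over a field.
\end{example}

\begin{thebibliography}{10}

\bibitem{BP}
W.~Balderrama and P.~Pstr\k{a}gowski, \emph{Unstable synthetic deformations~{I}: {M}alcev theories}, preprint, arXiv:2601.08802, 2026.

\bibitem{Bourn}
D.~Bourn, \emph{The denormalized {$3\times 3$} lemma}, J.~Pure Appl. Algebra \textbf{177} (2003), 113--129.

\bibitem{CKP}
A.~Carboni, G.~M. Kelly, and M.~C. Pedicchio, \emph{Some remarks on {M}altsev and {G}oursat categories}, Appl. Categ. Structures \textbf{1} (1993), 385--421.

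\bibitem{CHR}
A.~M. Cegarra, B.~A. Heredia, and J.~Remedios, \emph{Double groupoids and homotopy $2$-types}, arXiv:1003.3820, 2010.

\bibitem{CR}
A.~M. Cegarra and J.~Remedios, \emph{Diagonal fibrations are pointwise fibrations}, arXiv:0706.4279, 2007.

\bibitem{DIP}
G.~Donadze, N.~Inassaridze, and T.~Porter, \emph{{$n$-F}old {\v C}ech derived functors and generalised {H}opf type formulas}, K-Theory \textbf{35} (2005), no.~3--4, 341--373.

\bibitem{Duvieusart}
A.~Duvieusart, \emph{Fundamental groupoids for simplicial objects in {M}al'tsev categories}, arXiv:1911.08986, 2019.

\bibitem{EGJV}
T.~Everaert, J.~Goedecke, T.~Janelidze-Gray, and T.~Van~der Linden, \emph{Relative {M}al'tsev categories}, Theory Appl. Categ. \textbf{28} (2013), no.~29, 1002--1021.

\bibitem{EGV}
T.~Everaert, J.~Goedecke, and T.~Van~der Linden, \emph{Resolutions, higher extensions and the relative {M}al'tsev axiom}, J.~Algebra \textbf{371} (2012), 132--155, arXiv:1206.2946.

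\bibitem{JP}
M.~Jibladze and T.~Pirashvili, \emph{On {K}an fibrations for {M}altsev algebras}, arXiv:math/0106143, 2001.

\bibitem{Moore}
J.~C. Moore, \emph{Homotopie des complexes mono{\"\i}daux}, S{\'e}minaire Henri Cartan \textbf{7} (1954--1955), no.~2, Exp. No.~18.

\bibitem{Wolfson}
J.~Wolfson, \emph{Descent for $n$-bundles}, arXiv:1308.1113, 2013.

\end{thebibliography}

\end{document}
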